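\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{main-theorem}{Theorem}
\newtheorem{main-corollary}[main-theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}

\begin{document}

\title{Gluing and socle deformations of symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every symmetric algebra with no block of Loewy length at most two is glued from algebras whose projective modules have indecomposable hearts, up to a deformation of loops in characteristic $2$. We also prove that in characteristic $0$, or above an explicit bound, a symmetric algebra is determined by its socle quotient whenever this quotient is positively graded. Neither result has a hypothesis on the representation type. The bound is sharp for algebras generated in degree one, and without a grading there are continuous families of socle deformations in characteristic $0$.
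\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Classifications of symmetric algebras usually proceed in two steps. One first determines an algebra $A$ modulo its socle, since $A/\soc A$ carries all non-projective indecomposable modules. One then finds the symmetric algebras with this quotient. The second step produces exceptional algebras, and in the known classifications they occur only in very small characteristic. It is $2$ for finite representation type \cite{Ri}, $2$ or $3$ for tubular type \cite{BS}, and $2$ for symmetric stably biserial algebras \cite{AZ}. We refer to \cite{SY1} for socle deformations of orbit algebras, and to \cite{CLLX} for their role in stable equivalences.

Both steps are visible in the classification of algebras of generalized dihedral type by Erdmann and Skowro\'nski \cite{ES}. The shape of the Auslander--Reiten quiver forces certain subquotients of projective modules to decompose. This leads to an algebra built from cycles which are glued at vertices. The remaining freedom consists of a scalar for certain loops, and it disappears unless the characteristic is $2$. The proof in \cite{ES} uses tameness and normalizes the arrows one at a time. Here we explain both phenomena for arbitrary symmetric algebras, tame or wild.

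\bigskip

We work over an algebraically closed field $K$ of characteristic $p\geq 0$. Algebras are finite-dimensional and basic, and modules are right modules. An algebra $A$ is \emph{symmetric} if it has a \emph{symmetrizing form}, that is, a linear form $\lambda$ such that $(x,y)\mapsto\lambda(xy)$ is symmetric and non-degenerate. \emph{Symmetric algebras are assumed to have no block isomorphic to $K$.} Two such algebras $A$ and $B$ are \emph{socle equivalent} if $A/\soc A\cong B/\soc B$. A grading is \emph{positive} if it lives in non-negative degrees and its part of degree $0$ is semisimple.

The \emph{heart} of an indecomposable projective module $P$ is $\rad P/\soc P$. It is the non-projective part of the middle term of the almost split sequence starting at $\rad P$. We call a symmetric algebra \emph{atomic} if all its hearts are indecomposable, and in particular non-zero.

Let $A'$ be a symmetric algebra with a fixed symmetrizing form, and let $\pi$ be a surjection from its set of vertices to another set. In Section~\ref{sec:glued} we define a \emph{glued algebra} $B(A',\pi)$, by identifying the vertices in each fibre of $\pi$ together with their socle elements. An arrow between two different vertices of one fibre becomes a loop with square zero. A \emph{border function} $\mu$ replaces these squares by socle elements, and gives an algebra $B(A',\pi,\mu)$. If $A'$ is a product of Nakayama algebras and the fibres have at most two elements, we get Brauer graph algebras and their socle deformations.

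\begin{main-theorem}\label{th:main1}
Let $A$ be an indecomposable symmetric algebra with $\rad^2A\neq0$. Then $A$ is isomorphic to a glued algebra $B(A',\pi,\mu)$ with $A'$ atomic. The size of the fibre $\pi^{-1}(i)$ is the number of indecomposable summands of the heart of the projective module at $i$. Moreover, the following statements hold.
\begin{enumerate}[(i)]
\item $A$ is socle equivalent to $B(A',\pi)$. If $p\neq2$, then we may take $\mu=0$.
\item If no heart of $A$ has a simple direct summand, then $A'$ is determined by $A$ up to socle equivalence.
\end{enumerate}
\end{main-theorem}

So the deformed loops of \cite{ES} and \cite{AZ} are not a feature of biserial algebras. They are the only obstruction to ungluing any symmetric algebra. Our second result concerns all socle deformations.

\begin{main-theorem}\label{th:main2}
Let $A$ and $B$ be socle equivalent symmetric algebras. Assume that $R=A/\soc A$ has a positive grading, with $R_n=0$ for $n>d$. Then $A$ and $B$ are isomorphic in each of the following cases:
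\begin{enumerate}[(i)]
\item $p=0$;
\item $p>2d$;
\item $R$ is generated in degrees $0$ and $1$, and $p>d+1$.
\end{enumerate}
\end{main-theorem}

This applies to every positively graded symmetric algebra, and to every symmetric algebra whose socle quotient is monomial. The bound in (iii) is sharp for every prime (Example~\ref{ex:7.1}).

In small characteristic we obtain a normal form. The symmetric algebras with socle quotient $R$ are the algebras $A(R,\beta)$, where $\beta$ is a non-degenerate invariant form on $\rad R$ (Section~\ref{sec:forms}). If $R$ is graded, a form has \emph{weight} $w$ if it pairs only elements whose degrees add up to $w$.

\begin{main-theorem}\label{th:main3}
Assume that $p>0$. Let $A=A(R,\beta)$ be a positively graded symmetric algebra which is generated in degrees $0$ and $1$, where $\beta$ comes from a symmetrizing form concentrated in one degree. Then every symmetric algebra socle equivalent to $A$ is isomorphic to an algebra $A(R,\beta+\gamma)$, where $\gamma$ is a sum of invariant forms whose weights are divisible by $p$.
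\end{main-theorem}

Some grading hypothesis is needed even in characteristic $0$. For a symmetric algebra $A$ with symmetrizing form $\lambda$ and $c\in K^*$, we give $A\times A$ the form $(\lambda,c\lambda)$ and glue each vertex to its copy. We call the result the \emph{double} $D_c(A)$. The doubles of $A$ are all socle equivalent.

\begin{main-theorem}\label{th:main4}
Assume that $p=0$, and let $A$ be an indecomposable symmetric algebra with $\rad^2A\neq0$. If $A$ has a $\bZ$-grading in which the socle is not concentrated in degree $0$, then all doubles $D_c(A)$ are isomorphic. Otherwise each $D_c(A)$ is isomorphic to $D_{c'}(A)$ for only finitely many $c'$.
\end{main-theorem}

The second case occurs (Example~\ref{ex:7.2}). Theorem~\ref{th:main2} is a special case of Proposition~\ref{prop:5.2}, which needs gradings only on quotients of $R$. That proposition also shows, for arbitrary $R$, that deformations which affect only paths of length at most three are confined to characteristics $2$ and $3$.

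\begin{main-corollary}\label{cor:main5}
Let $R$ be an algebra with radical $H$, and let $\beta,\beta'$ be non-degenerate invariant forms which agree on $H^3\times H$. If $p\neq2,3$, then $A(R,\beta)\cong A(R,\beta')$.
\end{main-corollary}

Theorem~\ref{th:main1} gives a short route to the case of \cite{ES} in which no simple module is periodic, with no assumption on the other Auslander--Reiten components.

\begin{main-corollary}\label{cor:main6}
Let $A$ be an indecomposable symmetric algebra in which every heart has at least two indecomposable summands. The following statements are equivalent:
\begin{enumerate}[(i)]
\item $A$ is tame.
\item Each vertex of the Gabriel quiver of $A$ is the source of two arrows and the target of two arrows.
\item $A\cong B(A',\pi,\mu)$, where $A'$ is a product of Nakayama algebras with non-zero hearts and all fibres of $\pi$ have two elements.
\end{enumerate}
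\end{main-corollary}

These results fall short of the problem which motivates \cite{ES}, namely to describe all tame self-injective algebras. Theorem~\ref{th:main1} reduces questions to atomic algebras, but says nothing about them.

Several ideas come from commutative algebra. For commutative local algebras, gluing is the connected sum of \cite{AAM}, and the corresponding decomposition problem is studied in \cite{ACLY}. Gluings of Nakayama algebras along arbitrary fibres appear in \cite{GS}. The construction in Section~\ref{sec:forms} is a Hochschild extension, close to the double extensions of \cite{Bo}. Our proof of Theorem~\ref{th:main2} shows that all orbits in a space of forms are dense. This strategy is due to Mather and is used in \cite{MY} and \cite{Do}. Here it is made to work in any characteristic by an explicit family of automorphisms. Theorem~\ref{th:main4} is in the spirit of Saito's criterion for quasi-homogeneity \cite{Sa}.

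Section~\ref{sec:forms} translates socle equivalence into a problem on bilinear forms, and Section~\ref{sec:glued} introduces glued algebras. Theorem~\ref{th:main1} is proved in Section~\ref{sec:proof1}, Theorems~\ref{th:main2} and~\ref{th:main3} in Section~\ref{sec:proof2}, and Theorem~\ref{th:main4} in Section~\ref{sec:proof4}. Section~\ref{sec:examples} contains examples. Standard facts on symmetric algebras can be found in \cite{SY2}.

\section{Invariant forms}\label{sec:forms}

Let $R=S\oplus H$ be an algebra, where $H=\rad R$ and $S$ is spanned by a complete set of primitive orthogonal idempotents $e_i$, $i\in Q_0$. An \emph{invariant form} is a symmetric bilinear form $\gamma$ on $H$ such that
\[
\gamma(xr,y)=\gamma(x,ry)\qquad(x,y\in H,\ r\in R).
\]
By symmetry we also have $\gamma(rx,y)=\gamma(x,yr)$. In particular $\gamma$ pairs $e_iHe_j$ only with $e_jHe_i$. We write $F(R)$ for the vector space of invariant forms. The group $G(R)$ of automorphisms $g$ of $R$ with $g(S)=S$ acts on it by $(g^*\gamma)(x,y)=\gamma(gx,gy)$. A \emph{trace} is a linear form $f$ on $H$ with $f(rx)=f(xr)$ for $r\in R$ and $x\in H$. It defines the invariant form $\partial f(x,y)=f(xy)$.

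For $\beta\in F(R)$ we put
\[
A(R,\beta)=S\oplus H\oplus\bigoplus_{i\in Q_0}K\omega_i .
\]
We let $S$ act on $H$ as before, set $e_i\omega_i=\omega_i=\omega_ie_i$, and let $\omega_i$ annihilate $H$ and all $\omega_j$ on both sides. The product of $x,y\in H$ is
\[
x*y=xy+\sum_{i\in Q_0}\beta(e_ix,y)\,\omega_i .
\]
Invariance of $\beta$ says that this product is associative and compatible with the action of $S$.

\begin{lemma}\label{lem:2.1}
If $\beta$ is non-degenerate, then $A(R,\beta)$ is a symmetric algebra with socle quotient $R$. Every symmetric algebra with socle quotient $R$ is isomorphic to one of these.
\end{lemma}

\begin{proof}
Define $\lambda$ by $\lambda(R)=0$ and $\lambda(\omega_i)=1$. Then $\lambda(x*y)=\beta(x,y)$ for $x,y\in H$, and $S$ is paired perfectly with the span of the $\omega_i$. So $\lambda$ is a symmetrizing form. The socle is the orthogonal complement of the radical, and hence is spanned by the $\omega_i$.

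Conversely, let $B$ be symmetric with $B/\soc B=R$, and let $\lambda$ be a symmetrizing form. Lift the $e_i$ to $B$, and choose $\omega_i\in\soc(e_iB)$ with $\lambda(\omega_i)=1$. The elements $x\in\rad B$ with $\lambda(e_ix)=0$ for all $i$ form an $S$-bimodule complement to $\soc B$ in $\rad B$. We identify it with $H$. The form $\beta(x,y)=\lambda(xy)$ on $H$ is invariant, and it is non-degenerate since $(\rad B)^\perp=\soc B$. The coefficient of $\omega_i$ in the product of $x,y\in H$ is $\lambda(e_ixy)$. Hence $B\cong A(R,\beta)$.
\end{proof}

The heart of the projective $A(R,\beta)$-module at $i$ is the $R$-module $e_iH$.

\begin{lemma}\label{lem:2.2}
Let $\beta,\beta'\in F(R)$ be non-degenerate. If
\begin{equation}\label{eq:iso}
g^*\beta=t\beta'+\partial f
\end{equation}
for some $g\in G(R)$, some $t\in K^*$ and some trace $f$, then $A(R,\beta')\cong A(R,\beta)$. The converse holds if $R$ is indecomposable.
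\end{lemma}

\begin{proof}
The automorphism $g$, with the corresponding permutation of the $\omega_i$, is an isomorphism $A(R,g^*\beta)\to A(R,\beta)$. Rescaling the $\omega_i$ rescales the form. The map which sends $x\in H$ to $x+\sum_if(e_ix)\omega_i$, and fixes $S$ and the $\omega_i$, is an isomorphism $A(R,\beta')\to A(R,\beta'+\partial f)$.

Conversely, let $\psi:A(R,\beta')\to A(R,\beta)$ be an isomorphism. After composing with an inner automorphism we have $\psi(S)=S$, so $\psi$ induces some $g\in G(R)$. Let $\lambda,\lambda'$ be the symmetrizing forms from the previous proof. Then $\lambda\psi=\lambda'(z\,\cdot\,)$ for a central unit $z$. Since the algebra is indecomposable, $z=t+z_0$ with $t\in K^*$ and $z_0$ in the radical. Let $\bar z_0\in H$ be the image of $z_0$. For $x,y\in H$ we get
\[
\beta(gx,gy)=\lambda\psi(x*y)=t\beta'(x,y)+\beta'(\bar z_0,xy).
\]
The form $f=\beta'(\bar z_0,-)$ is a trace, because $\bar z_0$ is central.
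\end{proof}

For later use we note that the scalar in this proof is $t=\lambda\psi(\omega_i)$, for any $i$.

\section{Glued algebras}\label{sec:glued}

Let $A'=A(R',\beta')$ be a symmetric algebra, where $R'=S'\oplus H$ has idempotents $e_a$, $a\in Q_0'$. Let $\pi:Q_0'\to Q_0$ be a surjection. We put $e_i=\sum_{\pi(a)=i}e_a$ and write $S$ for the span of these idempotents. Then $R=S\oplus H$ is a subalgebra of $R'$, and $\beta'\in F(R)$. The \emph{glued algebra} is
\[
B(A',\pi)=A(R,\beta').
\]
Choose a basis of a complement to $H^2$ in $H$ which consists of elements of the spaces $e_aHe_b$. We call these elements \emph{arrows}. An arrow in $e_aHe_b$ is a \emph{border arrow} if $a\neq b$ and $\pi(a)=\pi(b)$. A \emph{border function} $\mu$ assigns a scalar $\mu_\alpha$ to each border arrow $\alpha$. Let $\delta_\mu$ be the symmetric form which vanishes on $H^2\times H$, has $\delta_\mu(\alpha,\alpha)=\mu_\alpha$ for border arrows, and is zero on all other pairs of arrows. Then $\delta_\mu\in F(R)$. Whenever $\beta'+\delta_\mu$ is non-degenerate, we put
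\[
B(A',\pi,\mu)=A(R,\beta'+\delta_\mu).
\]
This algebra is socle equivalent to $B(A',\pi)$. In it a border arrow $\alpha$ is a loop at some vertex $i$, and satisfies $\alpha^2=\mu_\alpha\omega_i$.

\begin{example}\label{ex:3.1}
Let $(Q,f,m_\bullet)$ be a weighted triangulation quiver as in \cite[Section~5]{ES}, with second permutation $g$. For each $g$-orbit of length $n$ and weight $m$ with $mn\geq2$, take the symmetric Nakayama algebra with $n$ simple modules and Loewy length $mn+1$. Its vertices are indexed by the arrows of the orbit. Let $A'$ be the product of these algebras, with the form which takes the value $1$ on each non-zero path of maximal length. Let $\pi$ send an arrow of $Q$ to its source. Then $B(A',\pi)$ is the biserial weighted triangulation algebra. The border arrows are the loops fixed by $f$, and the algebras $B(A',\pi,\mu)$ are the socle deformations of \cite[Section~6]{ES}.
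\end{example}

\section{Proof of Theorem \ref{th:main1}}\label{sec:proof1}

Write $A=A(R,\beta)$. All modules $e_iH$ are non-zero, since a vertex with zero heart forms a block $K[x]/(x^2)$. From $\beta(x,yz)=\beta(xy,z)=\beta(zx,y)$ we see that
\[
N:=(H^2)^\perp=\{x\in H\mid xH=0\}=\{x\in H\mid Hx=0\}.
\]

\smallskip
(1) \emph{Reduction to the case $N\subseteq H^2$.}
Let $V$ be an $S$-bimodule complement to $N\cap H^2$ in $N$. The radical of $\beta$ on $N$ is $N\cap H^2$, so $\beta$ is non-degenerate on $V$. Hence $H=H_1\oplus V$ with $H_1=V^\perp\supseteq H^2$. This is an orthogonal decomposition into ideals, and the annihilator of $H_1$ in $H_1$ is $N\cap H^2\subseteq H_1^2$.

For $i\neq j$ choose dual bases of $e_iVe_j$ and $e_jVe_i$. Each $e_iVe_i$ has an orthonormal basis or, if $p=2$ and the form is alternating, a symplectic basis. So $V$ is an orthogonal sum of pieces of two kinds. The first is a line in $e_iVe_i$ spanned by a vector of norm $1$. It is the radical modulo the socle of $K[x]/(x^3)$. The second is a hyperbolic plane spanned by $\alpha\in e_iVe_j$ and $\alpha^*\in e_jVe_i$. It is the radical modulo the socle of the symmetric Nakayama algebra with two simple modules and Loewy length $3$.

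These algebras are atomic. We take them as factors of $A'$, with the evident values of $\pi$ and with $\mu=0$. They have $\dim e_iV$ vertices over $i$, and this is the number of summands of the semisimple module $e_iV$. It remains to treat $H_1$. We may therefore assume that $N\subseteq H^2$, provided we allow some $e_iH$ to vanish.

\smallskip
(2) \emph{Two families of idempotents.}
Write $H=\bigoplus_{a\in Q_0'}U_a$ as a direct sum of indecomposable right $R$-modules, with $U_a\subseteq e_{\pi(a)}H$. This defines $Q_0'$ and $\pi$. Let $\varepsilon_a$ be the projection onto $U_a$, and let $\rho_a$ be its adjoint with respect to $\beta$. The $\rho_a$ are orthogonal idempotent endomorphisms of the left module $H$, with sum $1$, and $\rho_aH\subseteq He_{\pi(a)}$. For $x,y,z\in H$ we have
\[
\beta((\rho_ax)y,z)=\beta(\rho_ax,yz)=\beta(x,(\varepsilon_ay)z)=\beta(x(\varepsilon_ay),z),
\]
and therefore
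\begin{equation}\label{eq:mult}
(\rho_ax)\,y=x\,(\varepsilon_ay).
\end{equation}
Both $\varepsilon_a\rho_b$ and $\rho_b\varepsilon_a$ send $xy$ to $(\varepsilon_ax)(\rho_by)$. So the commutator $[\varepsilon_a,\rho_b]$ vanishes on $H^2$. Its adjoint $[\varepsilon_b,\rho_a]$ vanishes on $H^2$ too, so its image lies in $N\subseteq H^2$. Thus the two families commute on $H^2$ and on $H/H^2$.

\smallskip
(3) \emph{The algebra $R'$.}
Choose a subspace $W_{ab}\subseteq\varepsilon_a\rho_bH$ which maps isomorphically onto $\varepsilon_a\rho_b(H/H^2)$. Put $H_{ab}=W_{ab}\oplus\varepsilon_a\rho_bH^2$. Then $H=\bigoplus_{a,b}H_{ab}$ and $H_{ab}\subseteq e_{\pi(a)}He_{\pi(b)}$. For $x\in H_{ab}$ we have
\begin{equation}\label{eq:bigrading}
\varepsilon_cx=\delta_{ac}x,\qquad\rho_cx\equiv\delta_{bc}x\pmod N,
\end{equation}
and the congruence is an equality if $x\in H^2$. Let $x\in H_{ab}$ and $y\in H_{cd}$. By \eqref{eq:mult} and \eqref{eq:bigrading},
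\[
xy=(\rho_cx)y=\delta_{bc}\,xy,\qquad\varepsilon_a(xy)=xy=\rho_d(xy).
\]
So $H_{ab}H_{cd}$ is zero for $b\neq c$, and lies in $H_{ad}$ for $b=c$. Hence there is an algebra $R'=S'\oplus H$ containing $R$, with idempotents $e_a$ such that $e_aHe_b=H_{ab}$. The module $e_aH=U_a$ is indecomposable over $R$, and so also over $R'$.

\smallskip
(4) \emph{The form $\beta'$.}
Let $x\in H_{ab}$ and $y\in H_{cd}\cap H^2$. Using \eqref{eq:bigrading} and $N\perp H^2$ we get
\[
\beta(x,y)=\beta(\rho_cx,y)=\delta_{bc}\beta(x,y),\qquad
\beta(x,y)=\beta(x,\rho_ay)=\delta_{ad}\beta(x,y).
\]
Let $\beta'$ be the form which equals $\beta$ on all $H_{ab}\times H_{ba}$ and vanishes on all other pairs of components. We have just shown that $\theta=\beta-\beta'$ vanishes on $H\times H^2$. Hence $\beta'(xy,z)=\beta'(x,yz)$ for $x,y,z\in H$, and so $\beta'\in F(R')$.

The radical of $\beta'$ is an ideal contained in $H$. If it were non-zero, it would meet $N$. But $\beta'$ and $\beta$ agree on $N\times H$, because $N\subseteq H^2$. So $\beta'$ is non-degenerate, and $A'=A(R',\beta')$ is an atomic symmetric algebra.

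\smallskip
(5) \emph{Removing $\theta$.}
Take as arrows bases of the spaces $W_{ab}$, and order them. Write $\theta=\tau+\tau^{T}+\delta$, where all terms vanish when one argument is in $H^2$, and $\tau^T(x,y)=\tau(y,x)$. If $p\neq2$, take $\tau=\theta/2$ and $\delta=0$. If $p=2$, let $\tau$ be the strictly upper triangular part of $\theta$ and $\delta$ its diagonal part. If $\theta(\alpha,\alpha)\neq0$ for an arrow $\alpha\in W_{ab}$, then $\pi(a)=\pi(b)$ and $a\neq b$. So $\delta=\delta_\mu$ for a border function $\mu$.

Define $\varphi:H\to H$ by $\beta'(\varphi x,y)=\tau(x,y)$. It is an $S$-bimodule map with $\varphi(H^2)=0$ and $\varphi(H)\subseteq N\subseteq H^2$. Hence $g=1+\varphi$ extends to an automorphism of $R$ fixing $S$. As $\beta'(N,H^2)=0$, we obtain
\[
g^*(\beta'+\delta_\mu)=\beta'+\tau+\tau^T+\delta_\mu=\beta .
\]
By Lemma~\ref{lem:2.2}, $A\cong B(A',\pi,\mu)$. This proves all statements except (ii).

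\smallskip
(6) \emph{Uniqueness.}
If no heart has a simple summand, then $V=0$, and so $N\subseteq H^2$. Suppose that $A$ is socle equivalent to gluings of two atomic algebras. Their socle quotients can then be written as $R'=S'\oplus H$ and $R''=S''\oplus H$, both containing $R=S\oplus H$, with $S\subseteq S'$ and $S\subseteq S''$. Denote their idempotents by $e'_a$ and $e''_a$.

We first show that $e'_aH$ is indecomposable over $R$. For $h\in\End_R(e'_aH)$ put $h_0(x)=\sum_bh(xe'_b)e'_b$. For $y\in H$ we have $h_0(x)y=h(xy)=h_0(xy)$. So $h_0$ is $R'$-linear, and $h-h_0$ vanishes on $e'_aH^2$. The $R$-endomorphisms which vanish on $e'_aH^2$ have image in $N\subseteq H^2$, so they form an ideal with square zero. Since $\End_{R'}(e'_aH)$ is local, so is $\End_R(e'_aH)$. The same applies to $R''$.

By the Krull--Schmidt theorem we may identify the two vertex sets over $Q_0$ in such a way that there is an automorphism $u$ of the right $R$-module $H$ with $u(e'_ax)=e''_au(x)$ for all $a$ and $x$. Let $v$ be the $\beta$-adjoint of $u^{-1}$. It is left $R$-linear and right $S$-linear, and $(vx)y=x(u^{-1}y)$ as in \eqref{eq:mult}. The bijection $g=uv$ satisfies
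\[
g(x)g(y)=u\big((vx)\,u(vy)\big)=u\big(x\,(vy)\big)=g(xy).
\]
Further, $g(e'_ax)y=u(e'_ax\cdot u^{-1}y)=e''_ag(x)y$, and consequently
\[
g(xe'_a)g(y)=g(x)g(e'_ay)=g(x)e''_ag(y).
\]
So $g$ intertwines the left and right actions of $e'_a$ and $e''_a$ modulo $N$. Being multiplicative, it intertwines them exactly on $H^2$. Therefore the map
\[
g_0(x)=\sum_{a,b}e''_a\,g(e'_axe'_b)\,e''_b
\]
equals $g$ on $H^2$ and is congruent to $g$ modulo $N$. It is thus multiplicative and bijective, and it extends to an isomorphism $R'\to R''$ with $e'_a\mapsto e''_a$. This completes the proof of Theorem~\ref{th:main1}.

\begin{proof}[Proof of Corollary \ref{cor:main6}]
Write $A=B(A',\pi,\mu)$ as in Theorem~\ref{th:main1}. The Gabriel quiver of $A$ arises from that of $A'$ by identifying the vertices in each fibre. Each vertex of $A'$ is the source and the target of some arrow, and all fibres have at least two elements. So every vertex of the separated quiver of $A$ has valency at least $2$.

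If (ii) fails, some valency is at least $3$, and the component in question is neither Dynkin nor Euclidean. Then $A/\rad^2A$ is wild. Hence (i) implies (ii). If (ii) holds, then the fibres have two elements, and each vertex of $A'$ is the source and the target of exactly one arrow. This gives (iii). If (iii) holds, then $A/\soc A$ is a string algebra, so $A$ is tame by \cite{WW}.
\end{proof}

\section{Proof of Theorems \ref{th:main2} and \ref{th:main3}}\label{sec:proof2}

Let $R=S\oplus H$, and let $I\subseteq H$ be an ideal of $R$. We regard $F(R/I)$ as the subspace of $F(R)$ of forms which vanish on $I\times H$. Suppose that $R/I$ has a positive grading with $S$ as its part of degree $0$. The conditions defining invariant forms are homogeneous, so
\[
F(R/I)=\bigoplus_{w\geq2}F_w(R/I),
\]
where $F_w(R/I)$ consists of the forms of weight $w$. Let $E$ be the operator which multiplies $F_w(R/I)$ by $w$.

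\begin{lemma}\label{lem:5.1}
Let $\beta\in F(R)$ be non-degenerate. For each $\gamma\in F(R/I)$ there is an algebra endomorphism $g_\gamma$ of $R$ which fixes $S$ and has the following properties.
\begin{enumerate}[(i)]
\item $g_\gamma$ depends polynomially on $\gamma$, and $g_0=\id$.
\item $g_\gamma^*\beta-\beta$ belongs to $F(R/I)$, and its linear part in $\gamma$ is $E\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\varphi:H\to H$ by $\beta(\varphi x,y)=\gamma(x,y)$. Since both forms are symmetric and invariant, $\varphi$ is a self-adjoint endomorphism of the $R$-bimodule $H$. It vanishes on $I$. Put $u=1+\varphi$.

For $n\geq1$ let $H_{(n)}\subseteq H$ be the preimage of the component of degree $n$ of $R/I$. These spaces span $H$, and they are independent modulo $I$. As $u$ is the identity on $I$, there is a unique linear map $g_\gamma$ which fixes $S$ and satisfies
\[
g_\gamma(x)=u^n(x)\qquad(x\in H_{(n)}).
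\]
It is an $S$-bimodule map. Let $x\in H_{(n)}$ and $y\in H_{(k)}$. Then $xy\in H_{(n+k)}$, and since $u$ is a bimodule map,
\[
g_\gamma(x)g_\gamma(y)=u^n(x)\,u^k(y)=u^{n+k}(xy)=g_\gamma(xy).
\]
So $g_\gamma$ is an algebra endomorphism, and (i) is clear. Since $u$ is self-adjoint,
\[
(g_\gamma^*\beta-\beta)(x,y)=\beta\big((u^{n+k}-1)x,\,y\big).
\]
This vanishes for $x\in I$. Its linear part is $(n+k)\gamma(x,y)=(E\gamma)(x,y)$.
\end{proof}

We call the quotient $R/I$ \emph{good} if it has a grading as above for which $E$ is invertible. Let $U(R)$ be the sum of the spaces $F(R/I)$ over all good quotients. This subspace of $F(R)$ is stable under $G(R)$.

\begin{proposition}\label{prop:5.2}
Let $\beta,\beta'\in F(R)$ be non-degenerate forms with $\beta-\beta'\in U(R)$. Then $\beta$ and $\beta'$ lie in one $G(R)$-orbit. In particular, $A(R,\beta)\cong A(R,\beta')$.
\end{proposition}

\begin{proof}
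Choose good quotients $R/I_1,\dots,R/I_s$ with $U(R)=\sum_jF(R/I_j)$. Let $O$ be the set of tuples $(\gamma_1,\dots,\gamma_s)$ in $\prod_jF(R/I_j)$ for which all $g_{\gamma_j}$ are invertible. It is an open neighbourhood of $0$. By Lemma~\ref{lem:5.1} and the stability of $U(R)$, we have a morphism
\[
\Phi:O\longrightarrow\beta+U(R),\qquad
(\gamma_1,\dots,\gamma_s)\longmapsto(g_{\gamma_1}\cdots g_{\gamma_s})^*\beta .
\]
Its differential at $0$ sends $(\gamma_j)_j$ to $\sum_jE_j\gamma_j$, where $E_j$ is the weight operator of $R/I_j$. This map is surjective. Source and target are smooth and irreducible, so $\Phi$ is dominant. Hence the orbit of $\beta$ contains a dense open subset of the affine space $\beta+U(R)$. The same holds for the orbit of $\beta'$, in the same affine space. So the two orbits meet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
Take $S=R_0$. By Lemma~\ref{lem:2.1}, we have $A\cong A(R,\beta)$ and $B\cong A(R,\beta')$ for non-degenerate $\beta,\beta'\in F(R)$. The weights which occur in $F(R)$ lie between $2$ and $2d$. If $R$ is generated in degrees $0$ and $1$, they are at most $d+1$. Indeed, by invariance a form is then determined by its values $\gamma(x,y)$ with $x$ of degree $1$. In each of the three cases $R$ itself is therefore good. So $U(R)=F(R)$, and Proposition~\ref{prop:5.2} applies.
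\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main5}]
Grade $R/H^3$ by placing an $S$-bimodule complement to $H^2/H^3$ in degree $1$, and $H^2/H^3$ in degree $2$. This algebra is generated in degrees $0$ and $1$, so only the weights $2$ and $3$ can occur. Hence it is a good quotient of $R$. Since $\beta-\beta'\in F(R/H^3)$, Proposition~\ref{prop:5.2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main3}]
Let $m$ be the degree of the symmetrizing form. Then $\beta$ has weight $m$, and $R_n=0$ for $n\geq m$. As above, all weights in $F(R)$ are at most $m$. Let $\beta'=\sum_{w\leq m}\beta'_w$ be non-degenerate, and write $\beta'(x,y)=\beta(\varphi x,y)$. The component $\beta'_w$ corresponds to the component of $\varphi$ of degree $m-w\geq0$. Since $\varphi$ is invertible, so is its component of degree $0$. Thus $\beta'_m$ is non-degenerate.

Suppose that $p\nmid m$. Apply Lemma~\ref{lem:5.1} with $I=0$ to a non-degenerate form of weight $m$, and let $\gamma$ run through $F_m(R)$. The maps $g_\gamma$ then preserve degrees. As in the proof of Proposition~\ref{prop:5.2}, every non-degenerate form has a dense orbit in $F_m(R)$ under the graded automorphisms. So we may assume that $\beta'_m=\beta$. If $p\mid m$, we leave $\beta'_m$ unchanged.

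We now remove the components of weight $w<m$ with $p\nmid w$, in decreasing order of $w$. Apply Lemma~\ref{lem:5.1} to the form $\beta'_m$ and to $\gamma=-w^{-1}\beta'_w$. The endomorphism $\varphi$ in its proof has degree $m-w>0$. So $g_\gamma-\id$ raises degrees by at least $m-w$, and $g_\gamma$ is invertible. Modulo forms of weight less than $w$, we have $g_\gamma^*\beta'_m\equiv\beta'_m-\beta'_w$ and $g_\gamma^*\beta'_v\equiv\beta'_v$ for $v<m$. Hence passing from $\beta'$ to $g_\gamma^*\beta'$ removes the component of weight $w$ and keeps all higher ones. At the end, $\beta'-\beta$ involves only weights divisible by $p$.
\end{proof}

\section{Proof of Theorem \ref{th:main4}}\label{sec:proof4}

Write $A=A(R,\beta)$, and let $R_D=S\oplus(H\times H)$. Both $R$ and $R_D$ are indecomposable, and $D_c(A)=A(R_D,\beta\oplus c\beta)$.

\smallskip
(1) Suppose that $A$ has a $\bZ$-grading with socle not concentrated in degree $0$. Let $\psi_s$, $s\in K^*$, be the corresponding automorphisms. They form a connected group, so they fix the isomorphism class of each simple module, and each line $K\omega_i$. Hence some $\omega_i$ is homogeneous of degree $m\neq0$.

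After composing $\psi_s$ with an inner automorphism we may assume that it fixes $S$ pointwise. This does not change its action on the $\omega_i$, which are central. By the proof of Lemma~\ref{lem:2.2}, the induced automorphism $g$ of $R$ satisfies $g^*\beta=s^m\beta+\partial f$ for a trace $f$. The automorphism $(\id,g)$ of $R_D$ therefore takes $\beta\oplus\beta$ to $(\beta\oplus s^m\beta)+\partial(0\oplus f)$. By Lemma~\ref{lem:2.2}, all doubles are isomorphic to $D_1(A)$.

\smallskip
(2) Suppose now that infinitely many doubles are isomorphic. Let $\mathcal G$ be the algebraic group of affine transformations of $F(R_D)$ generated by $G(R_D)$, the non-zero scalars, and the translations by forms $\partial f$. By Lemma~\ref{lem:2.2}, one $\mathcal G$-orbit contains infinitely many points of the line $\{\beta\oplus c\beta\mid c\in K\}$. Orbits are locally closed, so it contains an open part of this line. Fix a point $\beta\oplus c\beta$ in this part, with $c\neq0$.

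Since $p=0$, the tangent space of the orbit is the image of the Lie algebra of $\mathcal G$. For a derivation $\xi$ and a form $\gamma$, put $(\xi\gamma)(x,y)=\gamma(\xi x,y)+\gamma(x,\xi y)$. Then
\[
0\oplus\beta=\xi(\beta\oplus c\beta)+t(\beta\oplus c\beta)+\partial f
\]
for an $S$-bilinear derivation $\xi$ of $H\times H$, a scalar $t$ and a trace $f$. The two diagonal components $\xi_1,\xi_2$ of $\xi$ are derivations of $H$. Restricting to the two copies of $H$ we obtain
\[
\xi_1\beta=-t\beta-\partial f_1,\qquad\xi_2\beta=(c^{-1}-t)\beta-c^{-1}\partial f_2 .
\]
One of the scalars $-t$ and $c^{-1}-t$ is non-zero. So there are an $S$-bilinear derivation $\zeta$ of $H$, a scalar $\kappa\neq0$ and a trace $h$ with $\zeta\beta=\kappa\beta+\partial h$. Define a linear map $\eta:A\to A$ by
\[
\eta(S)=0,\qquad\eta(\omega_i)=\kappa\omega_i,\qquad
\eta(x)=\zeta(x)+\sum_ih(e_ix)\omega_i\quad(x\in H).
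\]
For $x,y\in H$, both $\eta(x*y)$ and $\eta(x)*y+x*\eta(y)$ are equal to
\[
\zeta(xy)+\sum_i\big(h(e_ixy)+\kappa\beta(e_ix,y)\big)\omega_i .
\]
Hence $\eta$ is a derivation of $A$. Its generalized eigenspaces form a grading of $A$ by the additive group of $K$, with socle in degree $\kappa$. Apply a $\bQ$-linear map $K\to\bQ$ which sends $\kappa$ to $1$, and clear denominators. This gives a $\bZ$-grading with socle in non-zero degree, and completes the proof.

\section{Examples}\label{sec:examples}

The first example shows that proper socle deformations of graded symmetric algebras exist in every positive characteristic.

\begin{example}\label{ex:7.1}
Let $p>0$, and consider the commutative algebras
\[
A=K[x,y]/(x^p,\,y^2),\qquad B=K[x,y]/(x^p-x^{p-1}y,\,y^2).
\]
Both are local complete intersections, and hence symmetric. Both have the basis $x^iy^j$ with $i<p$ and $j<2$, and the socle $Kx^{p-1}y$. Their common socle quotient is $K[x,y]/(x^p,y^2,x^{p-1}y)$. It is generated in degree $1$ and has top degree $d=p-1$. Every element of $\rad A$ has $p$-th power zero, whereas $x^p\neq0$ in $B$. So $A\not\cong B$, and the inequality $p>d+1$ in Theorem~\ref{th:main2}(iii) cannot be weakened.
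\end{example}

The second example gives a continuous family in characteristic $0$.

\begin{example}\label{ex:7.2}
Let $p=0$, and let
\[
\Lambda=K\langle x,y\rangle/\big(x^2-yxy,\ y^2-xyx,\ (xy)^2-(yx)^2,\ (xy)^2x\big).
\]
This is a local symmetric algebra of quaternion type (see \cite[III.1]{E}). It has the basis $1,x,y,xy,yx,xyx,yxy,(xy)^2$. We claim that every $\bZ$-grading of $\Lambda$ is trivial.

Put $J=\rad\Lambda$. The kernel of $(J/J^2)^{\otimes2}\to J^2/J^3$ is spanned by $x\otimes x$ and $y\otimes y$. So $Kx$ and $Ky$ are the only lines in $J/J^2$ with square zero in $J^2/J^3$. They are therefore homogeneous. Choose homogeneous elements $x'\equiv x$ and $y'\equiv y$ modulo $J^2$, of degrees $m$ and $n$. Then the basis vectors $xyx$ and $yxy$ of $J^3/J^4$ have degrees $2m+n$ and $m+2n$. We have $x'^2\equiv yxy+s\,xyx$ modulo $J^4$ for some $s\in K$, and hence $2m=m+2n$. In the same way $2n=2m+n$. So $m=n=0$, as claimed.

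By Theorem~\ref{th:main4}, the doubles $D_c(\Lambda)$ fall into infinitely many isomorphism classes. They are local symmetric algebras of dimension $14$ with one and the same socle quotient.
\end{example}

Finally, Theorem~\ref{th:main2} needs both algebras to be symmetric. The self-injective algebras $K\langle x,y\rangle/(x^2,y^2,xy-qyx)$, $q\in K^*$, all have the same graded socle quotient, and only the one with $q=1$ is commutative.

\end{document}
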